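\documentclass[leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmstar}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ot}{\otimes}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cmax}{\mathrm{C}^*_{\max}}
\newcommand{\pair}{{\sqcap}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\QISO}{QISO}

\begin{document}

\begin{center}
{\LARGE\bf Easy Quantum Groups and\\[1ex] Identities between Involutions}
\end{center}
\begin{center}
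Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the Raum--Weber correspondence between simplifiable
hyperoctahedral categories of partitions and invariant subgroups of
$\ZZ_2^{*\infty}$. It rests on the observation that the labellings of any
category of partitions form a congruence on a free monoid. We also reprove the
applications to varieties of groups and to quantum isometry groups. In the proof
that there are uncountably many easy quantum groups, a computation with three
permutations of $\ZZ$ replaces Olshanskii's theorem. It yields a continuum of
isomorphism classes for each fixed matrix size $n\geq 3$.
\end{abstract}

\section*{Introduction}

Banica and Speicher \cite{BS} attached a series of compact matrix quantum groups,
called easy, to every category of partitions. Raum and Weber \cite{RW12}
discovered that a large class of these categories, the simplifiable
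hyperoctahedral ones, is governed by the free product $\ZZ_2^{*\infty}$. Let $E$
be its subgroup of words of even length, and let $S_0$ be the semigroup of
endomorphisms generated by conjugations and by substitutions of letters for
letters. The purpose of this article is to simplify the proof of their main
result.

\begin{thmstar}[See Theorem \ref{thm:main}]\label{A}
Reading partitions as words defines a lattice isomorphism from the categories
containing the pair positioner partition onto the $S_0$-invariant subgroups of
$\ZZ_2^{*\infty}$. Under it, the simplifiable hyperoctahedral categories
correspond exactly to the proper $S_0$-invariant subgroups of $E$.
\end{thmstar}

Raum and Weber streamlined their combinatorial proof in \cite{RW14}, and in
\cite{RW15} they developed a second approach, through the structure of
semi-direct product quantum groups. The correspondence was extended to skew
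categories by Maa{\ss}en \cite{Ma} and to graph categories by Gromada \cite{Gr}.

Let us explain how our argument differs from that of \cite{RW14}, which is the
closest to it. There, a partition is read as one word around its boundary, with
distinct letters on distinct blocks. After a reduction to single leg forms, one
constructs partitions realising inverses, products and conjugates, keeping track
of letters that coincide. In the other direction, a composition has to be broken
up into rotations, a tensor product and a sequence of cappings. We read a
partition as an equation between its two rows, and we allow distinct blocks to
carry the same letter. The category axioms then translate as follows.
\begin{center}
\begin{tabular}{l|l}
identity partition & reflexivity\\
involution & symmetry\\
composition & transitivity\\
tensor product & multiplication of equations\\
pair partition & $a^2=e$
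\end{tabular}
\end{center}
So every category defines a group, and both directions of Theorem \ref{A} follow
from this one dictionary. No normal form and no decomposition of compositions is
needed. The only diagram computation left is the joining of blocks
\cite[Lemma 2.3]{RW14}, which we prove again below.

The same point of view gives short proofs of the two other principal results of
\cite{RW12}.

\begin{thmstar}[See Theorems \ref{thm:varieties} and \ref{thm:continuum}]\label{B}
The lattice of varieties of groups embeds into the lattice of series of easy
quantum groups. For each $n\geq3$, there are continuum many pairwise
non-isomorphic easy quantum groups of matrix size $n$.
\end{thmstar}

In \cite{RW12,RW14,RW15}, uncountability is deduced from the existence of
uncountably many varieties of groups, a theorem of Olshanskii \cite{Ol}. We do
not use that theorem. Instead, we write down an independent sequence of
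partitions with three blocks.

\begin{thmstar}[See Theorem \ref{thm:qiso}]\label{C}
Let $H$ be a proper $S_0$-invariant subgroup of $E$ and put
$\Gamma_n=\ZZ_2^{*n}/(H\cap\ZZ_2^{*n})$. The easy quantum group of size $n$
corresponding to $H$ is $H_n^{[\infty]}\cap\QISO(\Cmax(\Gamma_n))$, and its
diagonal subgroup is $\Gamma_n$.
\end{thmstar}

Several ingredients come from earlier work. The two-row formulas for the
correspondence, with repeated labels allowed, appear in Banica's account of it
\cite[Section 1]{Ba}; we use them to shorten its proof. Lemma \ref{lem:labels} is
the set-theoretic form of the functoriality of $p\mapsto T_p$ in \cite{BS}, and
the passage between identities and invariant congruences follows Birkhoff
\cite{Bi}. The vectors $\xi_p$ of Lemma \ref{lem:basis} are standard; compare
\cite{Ma}. The idea of separating a continuum of groups by combining a shift
with a permutation of small support goes back to B.~H.~Neumann \cite{BN}.
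Finally, our proof of Theorem \ref{C} shares its key identity
\eqref{eq:vanish} with the proof in \cite{RW12}.

\section{Preliminaries and notations}

\subsection{Words and partitions}

Let $L=\{a_1,a_2,\dotsc\}$ be an alphabet and $L^*$ the monoid of words in $L$,
with empty word $\emptyset$. We write $\bar w$ for the image of a word $w$ in
\[
G=\ZZ_2^{*\infty}=\langle L\mid a^2=e \text{ for } a\in L\rangle .
\]
A \emph{substitution} is a map $L\to L$, not necessarily injective, that moves
only finitely many letters. It induces endomorphisms of $L^*$ and of $G$. The
semigroup $S_0$ is generated by the substitutions and the inner automorphisms.
Thus a subgroup of $G$ is $S_0$-invariant if and only if it is normal and every
substitution maps it into itself.

Let $P(k,l)$ be the set of partitions of $k$ upper and $l$ lower points into
blocks. For words $v$ and $w$, let $\ker(v,w)$ be the partition obtained by
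writing $v$ on the upper row and $w$ on the lower row, both from left to right,
and connecting the points that carry equal letters. Every partition has this
form. We abbreviate $\ker(\emptyset,w)$ to $\ker w$. For distinct letters $a,b$,
we have the \emph{identity} $|=\ker(a,a)$, the \emph{pair} $\pair=\ker(aa)$, the
\emph{four block} $\ker(aaaa)$, the \emph{double singleton} $\ker(ab)$ and the
\emph{pair positioner}
\[
\rho=\ker(aab,baa).
\]
A \emph{coarsening} of $p$ is a partition obtained by merging some blocks of
$p$, possibly none.

The \emph{tensor product} $p\ot q$ places $q$ to the right of $p$, and the
\emph{involution} $p^*$ exchanges the two rows. The \emph{composition} $qp$ glues
the lower row of $p$ to the upper row of $q$; two outer points lie in one block of
$qp$ when they are connected in the glued diagram. A \emph{rotation} moves an end
point of one row to the same end of the other row. A \emph{category of partitions}
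is a set $\cC$ of partitions that contains $|$ and $\pair$ and is closed under
these operations. We put $\cC(k,l)=\cC\cap P(k,l)$. A category is
\emph{simplifiable hyperoctahedral} if it contains $\rho$ and the four block, but
not the double singleton.

\subsection{Easy quantum groups}\label{sec:easy}

The following standard facts are not needed for Theorem \ref{A}. Fix $n$. For
multi-indices $\bi,\bj\in\{1,\dotsc,n\}^k$, write
$e_\bi=e_{i_1}\ot\dotsm\ot e_{i_k}\in(\CC^n)^{\ot k}$, and let
$u_{\bi\bj}=u_{i_1j_1}\dotsm u_{i_kj_k}$ be the entries of the tensor power
$u^{\ot k}$ of a matrix $u$. For $p\in P(k,l)$, the linear map $T_p$ sends
$e_\bi$ to the sum of all $e_\bj\in(\CC^n)^{\ot l}$ for which $\ker(\bi,\bj)$ is a
coarsening of $p$. If $p$ has no upper points, we regard $T_p$ as a vector.

Given a category $\cC$, let $A_\cC(n)$ be the universal unital C$^*$-algebra
generated by the self-adjoint entries of a unitary $n\times n$ matrix $u$, subject
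to $u^{\ot k}T_p=T_p$ for all $k$ and all $p\in\cC(0,k)$. By \cite{Wo88,BS},
$(A_\cC(n),u)$ is a compact matrix quantum group with comultiplication
$\Delta(u_{ij})=\sum_r u_{ir}\ot u_{rj}$, and
\[
\Hom(u^{\ot k},u^{\ot l})=\lspan\{T_p\mid p\in\cC(k,l)\}.
\]
It is called the \emph{easy quantum group} of size $n$ associated with $\cC$.
Sending $\cC$ to the series $(A_\cC(n),u)_{n\geq1}$ is a lattice anti-isomorphism
from categories onto series of easy quantum groups. Here $(A,u)$ is a
\emph{quantum subgroup} of $(B,u')$ if $u'_{ij}\mapsto u_{ij}$ defines a
$*$-homomorphism $B\to A$. The easy quantum group of the category generated by
$\rho$ is denoted by $H_n^{[\infty]}$.

An \emph{isomorphism} of compact quantum groups is a $*$-isomorphism respecting
the comultiplications. It need not preserve $u$. A compact matrix quantum group
has only countably many equivalence classes of finite dimensional unitary
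corepresentations \cite{Wo87}.

\section{Labellings and coarsenings of partitions}

\begin{definition}
Let $X$ be a non-empty set and $p\in P(k,l)$. A pair $(v,w)\in X^k\times X^l$
\emph{labels} $p$, or is an \emph{$X$-labelling} of $p$, if writing $v$ on the
upper row and $w$ on the lower row gives a function that is constant on each
block. Equivalently, $\ker(v,w)$ is a coarsening of $p$.
\end{definition}

\begin{lemma}\label{lem:labels}
Labellings by a non-empty set $X$ have the following properties.
\begin{itemize}
\item[(i)] $(v,w)$ labels $p$ if and only if $(w,v)$ labels $p^*$.
\item[(ii)] The labellings of $p\ot q$ are the pairs $(vv',ww')$ such that $(v,w)$
labels $p$ and $(v',w')$ labels $q$.
\item[(iii)] $(v,w)$ labels $qp$ if and only if there is a word $t$ such that
$(v,t)$ labels $p$ and $(t,w)$ labels $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Items (i) and (ii) are immediate. The second condition in (iii) says that $(v,w)$
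extends to a function on all three rows that is constant on each connected
component of the glued diagram. This implies that $(v,w)$ labels $qp$. Conversely,
a labelling of $qp$ gives one value to each component meeting an outer row, and we
give arbitrary values to the other components.
\end{proof}

The next lemma is due to Raum and Weber. For $1\leq r<s\leq k$, let
$d_{r,s}\in P(k,k)$ be obtained from $|^{\ot k}$ by merging the $r$-th and the
$s$-th string.

\begin{lemma}\label{lem:join}
A category $\cC$ containing $\rho$ contains every $d_{r,s}$ and is closed under
coarsening.
\end{lemma}

\begin{proof}
Let $awb$ be a word of $s-r+1$ distinct letters, with first letter $a$ and last
letter $b$. The partition $\rho$ moves $aa$ past one letter. Composing $s-r$
copies of it, each tensored with identities, gives $\ker(aawb,wbaa)\in\cC$. Apply
$\pair^*$ to the adjacent lower points labelled $b,a$. This removes them and
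merges their blocks, leaving $\ker(aawa,wa)$. One rotation gives $\ker(awa,awa)$,
and tensoring with identities gives $d_{r,s}$.

For $p\in\cC(0,k)$, the composition $d_{r,s}\,p$ is $p$ with the blocks of the
points $r$ and $s$ merged. Iterating, we obtain all coarsenings of $p$. The case
of two rows follows by rotation.
\end{proof}

\section{The correspondence between categories and subgroups of
$\ZZ_2^{*\infty}$}

We apply Lemma \ref{lem:labels} once in each direction.

\begin{definition}
Let $X$ be a non-empty subset of a group, with $x^2=e$ for all $x\in X$. Denote by
$\cC(X)$ the set of partitions $p$ such that, in every $X$-labelling of $p$, the
product of the upper row equals the product of the lower row.
\end{definition}

\begin{lemma}\label{lem:category}
$\cC(X)$ is a category of partitions containing $\rho$.
\end{lemma}

\begin{proof}
The partitions $|$, $\pair$ and $\rho$ express the true equations $x=x$, $e=x^2$
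and $x^2y=yx^2$. Equations can be reversed, multiplied and chained, so Lemma
\ref{lem:labels} gives closure under involution, tensor product and composition.
A rotation multiplies both sides of an equation by an element of $X$, on the left
or on the right.
\end{proof}

\begin{lemma}\label{lem:group}
For every category $\cC$, there is an $S_0$-invariant subgroup $H\leq G$ such that
a pair $(v,w)$ of words in $L$ labels some partition in $\cC$ if and only if
$\bar v\bar w^{-1}\in H$.
\end{lemma}

\begin{proof}
Write $v\sim w$ if $(v,w)$ labels some partition in $\cC$. This relation is
reflexive, because $|^{\ot k}\in\cC$. By Lemma \ref{lem:labels}, it is symmetric,
compatible with concatenation and transitive. So $L^*/{\sim}$ is a monoid. Since
$\pair\in\cC$, we have $\emptyset\sim aa$ for each letter $a$. Hence $L^*/{\sim}$
is a group, namely $G/H$ for a normal subgroup $H$. A substitution turns a
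labelling of a partition into a labelling of the same partition, so it maps $H$
into itself.
\end{proof}

For a category $\cC$ and a subgroup $H\leq G$, put
\[
F(\cC)=\{\bar v\bar w^{-1}\mid\ker(v,w)\in\cC\},\qquad
\cC_H=\{\ker(v,w)\mid\bar v\bar w^{-1}\in H\}.
\]
The element $\bar v\bar w^{-1}$ is obtained by reading the letters on $\ker(v,w)$
clockwise from the upper left corner. So these are the maps of \cite{RW12}.

\begin{theorem}\label{thm:main}
The maps $F$ and $H\mapsto\cC_H$ are mutually inverse lattice isomorphisms between
the categories containing $\rho$ and the $S_0$-invariant subgroups of $G$. The
category $\cC_H$ is simplifiable hyperoctahedral if and only if $H$ is a proper
subgroup of $E$.
\end{theorem}

\begin{proof}
Consider the following condition on a pair $(\cC,H)$:
\begin{equation}\label{eq:key}
\ker(v,w)\in\cC\iff\bar v\bar w^{-1}\in H\qquad\text{for all }v,w\in L^*.
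\end{equation}
It implies both $F(\cC)=H$ and $\cC_H=\cC$. To see that the maps are well defined
and mutually inverse, it therefore suffices to complete each $\cC$ and each $H$ to
such a pair.

Given $\cC\ni\rho$, take $H$ from Lemma \ref{lem:group}. Then
$\bar v\bar w^{-1}\in H$ if and only if $\ker(v,w)$ is a coarsening of a partition
in $\cC$. By Lemma \ref{lem:join}, this is \eqref{eq:key}.

Given an $S_0$-invariant $H$, let $X$ be the image of $L$ in $G/H$, and take
$\cC=\cC(X)$ from Lemma \ref{lem:category}. The $X$-labellings of $\ker(v,w)$ are
the images of the pairs $(\varphi(v),\varphi(w))$, where $\varphi$ is a
substitution. So $\ker(v,w)\in\cC$ if and only if
$\varphi(\bar v\bar w^{-1})\in H$ for all $\varphi$. By invariance of $H$, this is
\eqref{eq:key}.

Both maps preserve inclusions, so they are lattice isomorphisms.

Finally, by \eqref{eq:key}, $\cC_H$ always contains the four block. It contains
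the double singleton if and only if $H$ contains all products of two letters, that
is, $E\subseteq H$. If $H$ contains a word of odd length, then substituting any
one letter for all its letters shows that $H=G$. Hence $E\not\subseteq H$ if and
only if $H$ is a proper subgroup of $E$.
\end{proof}

\section{Classification results for easy quantum groups}

\subsection{Varieties of groups}

A \emph{variety of groups} is the class of all groups satisfying a given set of
laws. Sending a variety to the set of all its laws is a lattice anti-isomorphism
onto the \emph{fully characteristic} subgroups of the free group $\FF_\infty$,
that is, the subgroups preserved by all endomorphisms \cite[Theorem 14.31]{HN}.

\begin{theorem}\label{thm:varieties}
The lattice of varieties of groups embeds into the lattice of series of easy
quantum groups. Every non-trivial variety is sent to a series whose category is
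simplifiable hyperoctahedral.
\end{theorem}

\begin{proof}
As in \cite{RW12}, put $x_k=a_1a_{k+1}$. In the generators $a_1,x_1,x_2,\dotsc$,
the defining relations of $G$ become $a_1^2=e$ and $a_1x_ka_1=x_k^{-1}$. Thus
$G=\FF_\infty\rtimes\ZZ_2$, where $\FF_\infty$ is free on the $x_k$. This subgroup
lies in $E$ and has index two in $G$, so it equals $E$.

Each element of $S_0$ restricts to an endomorphism of $E$. Hence the fully
characteristic subgroups of $E$ are $S_0$-invariant. They are closed under
intersections and products, so they form a sublattice, and the proper ones
correspond to the non-trivial varieties. The categories containing $\rho$ form a
sublattice of the lattice of all categories. Now apply Theorem \ref{thm:main} and
the anti-isomorphism of Section \ref{sec:easy}.
\end{proof}

\subsection{An explicit continuum of easy quantum groups}

Let $x,y,z$ be distinct letters. Define words $v_k$ for $k\geq0$ and partitions
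$p_k$ for $k\geq1$ by
\[
v_k=(xy)^{4k}(xz)^2(yx)^{4k},\qquad p_k=\ker(v_0v_k,\,v_kv_0).
\]
So $p_k$ has three blocks, and it expresses that $v_0$ and $v_k$ commute.

\begin{lemma}\label{lem:independent}
For each $m\geq1$, there is a set $X_m$ of three involutive permutations of $\ZZ$
such that $p_k\in\cC(X_m)$ if and only if $k\neq m$.
\end{lemma}

\begin{proof}
Let $\gamma_r$ be the transposition of $r$ and $r+4m$. Then $\gamma_r$ and
$\gamma_s$ commute if and only if $|r-s|\neq4m$. Put $\sigma(t)=-t$, $\tau(t)=1-t$
and $X_m=\{\sigma,\tau,\gamma_1\}$. We have
\[
(\sigma\gamma_1)^2=\gamma_{-1-4m}\,\gamma_1,\qquad
(\tau\gamma_1)^2=\gamma_{-4m}\,\gamma_1 .
\]
Both are of the form $\gamma_r\gamma_1$ with $r\not\equiv1\pmod4$. In particular,
$(\sigma\gamma_1)^4=(\tau\gamma_1)^4=e$. Now give $x,y,z$ values in $X_m$. There
are three cases.
\begin{itemize}
\item At most two values $g,h$ occur. Then $v_0$ and $v_k$, having even length,
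are powers of $gh$. So they commute.
\item The values are distinct and $\gamma_1\in\{x,y\}$. Then $(xy)^4=e$, so
$v_k=v_0$.
\item $\{x,y\}=\{\sigma,\tau\}$ and $z=\gamma_1$. Then $xy$ is a translation by
$\pm1$, so
\[
v_0=\gamma_r\gamma_1,\qquad v_k=\gamma_{r\pm4k}\,\gamma_{1\pm4k},
\qquad r\not\equiv1\pmod 4.
\]
The first factors are supported in $r+4\ZZ$ and the second ones in $1+4\ZZ$. Hence
$v_0$ and $v_k$ commute if and only if $k\neq m$.\qedhere
\end{itemize}
\end{proof}

For $I\subseteq\{1,2,\dotsc\}$, let $\cD_I$ be the category generated by $\rho$
and the $p_k$ with $k\in I$. If $m\notin I$, then $\cD_I\subseteq\cC(X_m)$.
Therefore
\begin{equation}\label{eq:independent}
p_m\in\cD_I\iff m\in I .
\end{equation}
Each $\cD_I$ is simplifiable hyperoctahedral. Indeed, it contains the four block,
which is a coarsening of $\pair\ot\pair$, and it lies in $\cC(\{1,-1\})$, which
does not contain the double singleton.

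So there are continuum many such categories. To distinguish their quantum groups
at a fixed size $n$, we count fixed vectors. For $p\in P(0,k)$, put
\[
\xi_p=\sum_{\ker\bi=p}e_\bi\in(\CC^n)^{\ot k}.
\]

\begin{lemma}\label{lem:basis}
If $\rho\in\cC$, then the vectors $\xi_p$, for $p\in\cC(0,k)$ with at most $n$
blocks, form a basis of $\lspan\{T_p\mid p\in\cC(0,k)\}$.
\end{lemma}

\begin{proof}
We have $T_p=\sum_q\xi_q$, where $q$ runs through the coarsenings of $p$. By Lemma
\ref{lem:join}, this is a unitriangular system indexed by $\cC(0,k)$. So the two
families have the same span. The $\xi_p$ have disjoint supports, and $\xi_p\neq0$
exactly when $p$ has at most $n$ blocks.
\end{proof}

\begin{theorem}\label{thm:continuum}
For each $n\geq3$, the easy quantum groups $A_{\cD_I}(n)$ fall into continuum many
isomorphism classes of compact quantum groups.
\end{theorem}

\begin{proof}
Enumerate the rationals as $r_1,r_2,\dotsc$. For real $t$, put
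$I(t)=\{k\mid r_k<t\}$ and $A_t=A_{\cD_{I(t)}}(n)$. Let $f_t(l)$ be the dimension
of $\Hom(1,u^{\ot l})$ for $A_t$. By Lemma \ref{lem:basis}, it is the number of
partitions in $\cD_{I(t)}(0,l)$ with at most $n$ blocks. If $s<t$, then
$\cD_{I(s)}\subseteq\cD_{I(t)}$, and by \eqref{eq:independent} the difference
contains some $p_k$ rotated to the lower row. So the sequences $f_t$ are pairwise
distinct.

Fix a compact matrix quantum group $A$. An isomorphism $A_t\to A$ carries $u$ to a
corepresentation of $A$ whose equivalence class determines $f_t$, and hence $t$.
There are only countably many such classes. So every isomorphism class contains
$A_t$ for at most countably many $t$.
\end{proof}

\section{Diagonal subgroups and quantum isometry groups}

The \emph{diagonal subgroup} of $(A,u)$ is the group generated by the images of
the $u_{ii}$ in the quotient of $A$ by the relations $u_{ij}=0$ for $i\neq j$.

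Let $\Gamma$ be a group generated by distinct involutions $g_1,\dotsc,g_n$, and
let $V_m\subseteq\Cmax(\Gamma)$ be the span of the elements of word length $m$.
Following \cite{BSk,RW12}, we say that $(A,u)$ \emph{acts faithfully and
isometrically} on $\Cmax(\Gamma)$ if
\[
\alpha(g_j)=\sum_i g_i\ot u_{ij}
\]
defines an action with $\alpha(V_m)\subseteq V_m\ot\mathrm{Pol}(A)$ for all $m$.
Here $\mathrm{Pol}(A)$ is the $*$-algebra generated by the $u_{ij}$. An action is
a unital $*$-homomorphism $\alpha:\Cmax(\Gamma)\to\Cmax(\Gamma)\ot A$ such that
$(\alpha\ot\id)\alpha=(\id\ot\Delta)\alpha$ and such that
$\alpha(\Cmax(\Gamma))(1\ot A)$ has dense span. The \emph{quantum isometry group}
$\QISO(\Cmax(\Gamma))$ is the largest quantum group acting in this way \cite{BSk}.
Its intersection with $H_n^{[\infty]}$ is the largest quantum subgroup of
$H_n^{[\infty]}$ that does so.

Let $H$ be a proper $S_0$-invariant subgroup of $E$. Put
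$\Gamma_n=\ZZ_2^{*n}/(H\cap\ZZ_2^{*n})$, and let $g_i$ be the image of $a_i$. By
Theorem \ref{thm:main}, $H$ contains no product of two distinct letters, so the
$g_i$ are distinct involutions. Write $g_\bj=g_{j_1}\dotsm g_{j_k}$. By
\eqref{eq:key}, $\Cmax(\Gamma_n)$ is the universal unital C$^*$-algebra generated
by self-adjoint elements $g_1,\dotsc,g_n$ subject to
\begin{equation}\label{eq:presentation}
g_\bj=1\qquad\text{whenever }\ker\bj\in\cC_H .
\end{equation}
These relations include $g_j^2=1$.

\begin{theorem}\label{thm:qiso}
Let $H$ and $\Gamma_n$ be as above.
\begin{itemize}
\item[(i)] The diagonal subgroup of $A_{\cC_H}(n)$ is $\Gamma_n$, with generators
$g_1,\dotsc,g_n$.
\item[(ii)] A quantum subgroup $(A,u)$ of $H_n^{[\infty]}$ acts faithfully and
isometrically on $\Cmax(\Gamma_n)$ if and only if it is a quantum subgroup of
$A_{\cC_H}(n)$.
\end{itemize}
Consequently, taking diagonal subgroups and forming
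$H_n^{[\infty]}\cap\QISO(\Cmax(\,\cdot\,))$ are mutually inverse operations
between the simplifiable hyperoctahedral easy quantum groups of size $n$ and the
groups $\Gamma_n$ with their generators.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basis}, the relations $u^{\ot k}T_p=T_p$ defining $A_{\cC_H}(n)$
can be replaced by
\begin{equation}\label{eq:fixed}
u^{\ot k}\xi_p=\xi_p\qquad\text{for all $k$ and all }p\in\cC_H(0,k).
\end{equation}
For a diagonal matrix $u$, these are exactly the relations
\eqref{eq:presentation} for its diagonal entries. This proves (i).

Now let $(A,u)$ be a quantum subgroup of $H_n^{[\infty]}$. By Lemma
\ref{lem:join}, $u^{\ot k}$ commutes with each $T_{d_{r,s}}$, which is the
orthogonal projection onto the span of the $e_\bi$ with $i_r=i_s$. Hence
\begin{equation}\label{eq:vanish}
u_{\bi\bj}=0\qquad\text{unless }\ker\bi=\ker\bj .
\end{equation}
So the products of the self-adjoint elements $y_j=\sum_i g_i\ot u_{ij}$ are
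\begin{equation}\label{eq:products}
y_\bj=\sum_{\ker\bi=\ker\bj}g_\bi\ot u_{\bi\bj}.
\end{equation}
Let $p\in\cC_H(0,k)$. The $\bj$-th entry of the row vector $\xi_p^*u^{\ot k}$ is
$c_\bj=\sum_{\ker\bi=p}u_{\bi\bj}$. If $\ker\bj\neq p$, then $c_\bj=0$ by
\eqref{eq:vanish}. If $\ker\bj=p$, then $y_\bj=1\ot c_\bj$ by
\eqref{eq:presentation} and \eqref{eq:products}. Thus the $y_j$ satisfy the
relations \eqref{eq:presentation} if and only if $\xi_p^*u^{\ot k}=\xi_p^*$ for
all such $p$. As $u^{\ot k}$ is unitary, this is equivalent to \eqref{eq:fixed}.
We conclude that $g_j\mapsto y_j$ extends to a unital $*$-homomorphism $\alpha$ if
and only if $(A,u)$ is a quantum subgroup of $A_{\cC_H}(n)$.

It remains to see that such an $\alpha$ is automatically an isometric action. The
identity $(\alpha\ot\id)\alpha=(\id\ot\Delta)\alpha$ holds on the generators.
Density follows from $\sum_\bj\alpha(g_\bj)(1\ot u_{\bi\bj}^*)=g_\bi\ot1$.
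Finally, multi-indices with the same kernel differ by a permutation of
$\{1,\dotsc,n\}$. By invariance of $H$, this permutation induces an automorphism
of $\Gamma_n$ preserving word length. So all $g_\bi$ in \eqref{eq:products} have
the same length as $g_\bj$. This proves (ii).

The last assertion follows from (i) and (ii), since by Theorem \ref{thm:main} the
simplifiable hyperoctahedral categories are precisely the $\cC_H$ considered here.
\end{proof}

\end{document}
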